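\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ve}{\mathcal{E}}
\newcommand{\Vo}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title[Phase coexistence on the hypercube]{On the exact cost of phase coexistence for the hard-core model on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that the hard-core model on the $d$-dimensional hypercube occupies equally many even and odd vertices. Hadas and Peled conjectured that it is governed by the cheaper of two mechanisms: cutting the cube along a coordinate, and cutting it along a Hamming sphere. We prove this, with the sharp constant, for all fugacities $\lambda$ with $\lambda d\to\infty$. The logarithm of the probability is
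\[
-(1+o(1))\,2^d\min\Big\{\frac{\lambda^2}{4},\ \frac{\log(1+\lambda)}{\sqrt{2\pi d}}\Big\},
\]
so the rate has a corner at $\lambda=\sqrt{8/(\pi d)}$. We deduce a lower bound on the mixing time of Glauber dynamics, and we find the corresponding sharp rate for proper colorings with an even number of colors.

The proof conditions on an event which fixes the local phases, cancels the contribution of sparse minority particles without computing it, and applies an isoperimetric inequality which is sharp for half-cubes and Hamming balls at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Here is a special case of the question answered in this paper. Fix $c>0$, and choose a random set $\sigma$ of binary strings of length $d$, no two of which differ in exactly one place, with probability proportional to $(c/\sqrt d)^{|\sigma|}$. Typically almost all the strings in $\sigma$ have the same parity. What is the probability $P_d(c)$ that exactly half of them are even? We will show that
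\[
\lim_{d\to\infty}\frac{d}{2^d}\log\frac1{P_d(c)}=\min\Big\{\frac{c^2}{4},\ \frac{c}{\sqrt{2\pi}}\Big\}.
\]
The two terms come from two quite different ways of cutting a cube in half.

The general setting is the \emph{hard-core model}. Let $Q_d$ be the hypercube graph on $V=\{0,1\}^d$, let $N=2^d$, and let $\Ve$ and $\Vo$ be the sets of even and odd vertices. The hard-core measure $\mu$ with \emph{fugacity} $\lambda>0$ gives each independent set $\sigma$ the probability $\lambda^{|\sigma|}/Z$, where $Z$ is the normalizing constant. We write
\[
p=\frac{\lambda}{1+\lambda},\qquad \ell=\log(1+\lambda).
\]
The \emph{imbalance} of a set $\sigma\subset V$ is $|\sigma\cap\Ve|-|\sigma\cap\Vo|$, and $\sigma$ is \emph{balanced} if its imbalance is zero.

Unless $\lambda$ is very small the model has two phases, in each of which one parity class is occupied with density about $p$ and the other is nearly empty. This was proved in successively larger ranges of $\lambda$ by Kahn \cite{Kahn}, Galvin \cite{Galvin}, Jenssen, Malekshahian and Park \cite{JMP}, and Hadas and Peled \cite{HP}, who reached $\lambda\ge C(\log d)/d$. On $\mathbb Z^d$, the asymptotics of the critical fugacity were recently found by Keevash \cite{Keevash}.

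A balanced configuration should contain both phases, and so must pay for an interface between them. One option is to put the even phase on $\{x_d=0\}$ and the odd phase on $\{x_d=1\}$. Then $N/4$ edges have two usable endpoints, and for small $\lambda$ each of them costs about $\lambda^2$. Another option is to put the two phases on the two sides of a middle layer. Then about $N/\sqrt{2\pi d}$ usable vertices are lost, at a cost of $\ell$ each. Accordingly, let
\[
R=R(d,\lambda)=N\min\Big\{\frac{\lambda^2}{4},\ \frac{\ell}{\sqrt{2\pi d}}\Big\}.
\]
Hadas and Peled described these two scenarios and conjectured that they account for the leading behavior of the logarithm of the probability of balance \cite[Section 14.3, Conjecture 14.5]{HP}. Our main result confirms this prediction, including the constant.

\begin{theorem}\label{main}
Let $d\to\infty$, and let $\lambda=\lambda(d)$ satisfy $\lambda d\to\infty$. Then
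\[
\mu(\sigma\text{ is balanced})=\exp\big(-(1+o(1))R\big).
\]
\end{theorem}

No upper bound on $\lambda$ is assumed. Since the sequence $\lambda(d)$ is arbitrary, the theorem says that for each $\varepsilon>0$ there is $C$ such that the rate lies between $(1-\varepsilon)R$ and $(1+\varepsilon)R$ whenever $d\ge C$ and $\lambda\ge C/d$.

The upper bound on the probability also holds for looser notions of balance. Let $\Phi$ be the standard Gaussian distribution function, and let
\[
J(t)=\exp\big(-\Phi^{-1}(t)^2/2\big),\qquad J(0)=J(1)=0,
\]
be the Gaussian isoperimetric profile, normalized so that $J(1/2)=1$. For $0<a\le 1/2$, let
\[
\BB_a=\big\{\sigma:\ \min(|\sigma\cap\Ve|,|\sigma\cap\Vo|)\ge a\min(|\sigma|,\,pN/2)\big\}.
\]

\begin{theorem}\label{upper}
Fix $0<a\le1/2$. If $d\to\infty$ and $\lambda d\to\infty$, then
\[
\mu(\BB_a)\le\exp\big(-(J(a)-o(1))R\big).
\]
\end{theorem}

Balanced sets belong to every $\BB_a$, so $-\log\mu(\BB_a)$ has order $R$ for each fixed $a$. For comparison, \cite[Theorem 1.7]{HP} gives a rate of order at least $p\ell N/d$ for the event that both classes contain $apN/2$ particles, when $\lambda\ge C(\log d)/d$. This is smaller than $R$ by a factor between $\sqrt d$ and $d$. For $\lambda=1$, Park \cite{Park} showed that the rate in Theorem~\ref{main} is $\Theta(N/\sqrt d)$, and Barber \cite{Barber} had earlier found the largest balanced independent sets.

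There are two difficulties. First, when $\lambda=C/d$, the particles of the minority parity contribute about $e^{-C}\lambda N/2$ to $\log Z$. This is much larger than $R$, so comparing with the trivial bound $Z\ge(1+\lambda)^{N/2}$ is not enough. Second, near $\lambda=d^{-1/2}$ we must rule out every hybrid of the two interfaces without losing a constant factor.

In outline, we proceed as follows. We pass to a subevent on which no further small amount of information changes the occupation probabilities much, and we let $H$ be the set of vertices which are then likely to be occupied. Next we expose, one at a time, vertices outside $H$ which are very unlikely to be occupied given what has been seen. The particles found in this way are dominated by a sparse percolation. This lets us transplant them into a configuration with a single phase, so that their free energy appears on both sides of our comparison and cancels. Almost all the other particles lie in a set of small maximum degree. The cost of the event is then at least the cost of the vertices missing from this set plus that of the edges inside it, and we bound this sum by an isoperimetric inequality.

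Section~\ref{defns} contains definitions and preliminary lemmas, and Section~\ref{iso} proves the isoperimetric inequality. Theorems~\ref{upper} and~\ref{main} are proved in Sections~\ref{proofupper} and~\ref{proofmain}. Section~\ref{apps} gives applications to Glauber dynamics and to colorings, and Section~\ref{future} lists some open questions.

\section{Definitions and preliminaries}\label{defns}

Asymptotic notation refers to the limit $d\to\infty$, $\lambda d\to\infty$. Logarithms are natural. We have $p\le\ell\le\lambda$, and $r:=R/\ell$ satisfies
\begin{equation}\label{r}
\frac{N}{4d}\le r\le\frac{N}{\sqrt{2\pi d}}.
\end{equation}
For sets of vertices $X,Y$, we write $\NN(X)$ for the set of vertices with a neighbor in $X$, $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. The $j$th unit vector is $e_j$, and addition in $V$ is modulo $2$.

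\subsection{The defect of a set}
The \emph{defect} of $X\subset V$ is
\begin{equation}\label{defect}
b(X)=\frac{e(X)+e(V\setminus X)}{d}=\frac N2-|X|+\frac{2e(X)}{d},
\end{equation}
where the second equality follows by counting degrees. It vanishes for $\Ve$ and $\Vo$, and is a variant of the interface energy used in \cite{HP}. Clearly $|N/2-|X||\le b(X)$ and $|b(X)-b(Y)|\le|X\sd Y|$.

Sets of small defect can be described approximately with very little information. A similar spectral truncation is used in \cite{Keevash}.

\begin{lemma}\label{round}
There is a map $X\mapsto X'$ on the subsets of $V$, taking at most $\exp((d+2)Ne^{-d/8})$ values, such that $|X\sd X'|\le 8b(X)+1$.
\end{lemma}

\begin{proof}
Let $\chi=1_\Ve-1_\Vo$ and $g=\chi\cdot(2\cdot1_X-1)$. Then $g$ changes sign along exactly $d\,b(X)$ edges, so its Fourier--Walsh coefficients satisfy $2N\sum_I|I|\hat g(I)^2=4d\,b(X)$. Hence $N\sum_{|I|>d/4}\hat g(I)^2\le8b(X)$.

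Form $\tilde g$ by discarding the coefficients with $|I|>d/4$ and rounding the others, of which there are at most $Ne^{-d/8}$, to multiples of $1/N$ in $[-1,1]$. Then $\sum_x(g(x)-\tilde g(x))^2\le8b(X)+1$. Take $X'=\{\chi\tilde g>0\}$, and note that $|g-\tilde g|\ge1$ on $X\sd X'$.
\end{proof}

\subsection{Free energy}
We use the entropy method of \cite{Kahn}, in the form given in \cite{HP}. For a random set $X$ and a random variable $\xi$, let
\[
F(X\mid \xi)=\Ent(X\mid \xi)+\E|X|\log\lambda,
\]
where $\Ent$ is Shannon entropy, and define $F(X)$ in the same way. The Gibbs variational principle states that if $X$ always belongs to a family $\mathcal F(\xi)$, then
\begin{equation}\label{gibbs}
F(X\mid \xi)\le\E\log\sum_{A\in\mathcal F(\xi)}\lambda^{|A|}.
\end{equation}
If $\sigma$ has law $\mu(\,\cdot\mid\BB)$, then $F(\sigma)=\log Z+\log\mu(\BB)$.

A single vertex which is occupied with probability $u$ has free energy $f(u)=\ell-\KL(u\|p)$, where $\KL$ is the relative entropy of two Bernoulli laws. Applying \eqref{gibbs} with fugacity $\lambda e^{-\theta}$ gives
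\begin{equation}\label{onesite}
f(u)\le\theta u+\lambda e^{-\theta}\qquad\text{for all real }\theta.
\end{equation}

\begin{lemma}\label{kl}
For each $t\in(0,1)$ there is $K_t$ such that, for all $\lambda>0$ and $u\in[0,1]$,
\[
|u-p|\le tp+K_t\,\frac p\ell\,\KL(u\|p).
\]
\end{lemma}

\begin{proof}
By convexity in $u$, it suffices to find $c_t>0$ such that $\KL(u\|p)\ge c_t\ell$ whenever $u=(1\pm t)p$ lies in $[0,1]$. The standard bound $\KL(u\|p)\ge t^2p/3$ gives this for bounded $\ell$, since $p\ge\ell/(1+\ell)$. If $\ell$ is large in terms of $t$, only $u=(1-t)p$ lies in $[0,1]$, and $\KL(u\|p)\ge(1-u)\ell-\log2\ge t\ell/2$.
\end{proof}

\subsection{Fixing the phases}
The next lemma plays the role of passing to an extremal component in de Finetti's theorem. It is in the spirit of the pinning lemmas of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. The norm is the Euclidean norm on $\mathbb R^V$.

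\begin{lemma}\label{pin}
Every nonempty event $\mathcal A$ has a subevent $\BB$ with $\log\mu(\BB)\ge\log\mu(\mathcal A)-Nd^{-10}$ such that, under $\mu(\,\cdot\mid\BB)$, every function $\xi$ of $\sigma$ satisfies
\[
\E\big\|\E[1_\sigma\mid\xi]-\E1_\sigma\big\|^2\le d^{10}\Ent(\xi).
\]
\end{lemma}

\begin{proof}
Write $\rho^\BB$ for the mean of $1_\sigma$ given $\BB$. Choose a nonempty $\BB\subset\mathcal A$ maximizing $\log\mu(\BB)+d^{-10}\|\rho^\BB\|^2$. The first claim holds because $0\le\|\rho^\BB\|^2\le N$. If $\BB_i$ are the level sets of $\xi$ in $\BB$, maximality gives $\|\rho^{\BB_i}\|^2-\|\rho^\BB\|^2\le-d^{10}\log\mu(\BB_i\mid\BB)$. Now average with weights $\mu(\BB_i\mid\BB)$.
\end{proof}

\section{An isoperimetric inequality}\label{iso}

The goal of this section is the following inequality. For $\alpha=1/2$, both of the interfaces in the introduction attain it.

\begin{theorem}\label{isothm}
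Let $U,X\subset V$ be sets depending on $d$, with
\[
|U\cap\Ve|=(\alpha+o(1))N/2,\qquad |X|=O(N/\sqrt d),\qquad e(U)=o(\sqrt d\,N).
\]
Then
\[
\sqrt{2\pi d}\;b(U)+4e(U\setminus X)\ge(J(\alpha)-o(1))N.
\]
\end{theorem}

Kahn and Park \cite{KP} conjectured an inequality of the form $e(A,B)+K\sqrt n\,|W|\ge2^{n-1}$ for partitions $(A,B,W)$ of $Q_n$ with $|A|=2^{n-1}$, and this was proved by Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. We need only an asymptotic version. However, we need the best constant, which is $K=\sqrt{\pi/8}$, and we must be able to ignore the edges which meet an exceptional set.

We use the following standard consequence of Harper's vertex-isoperimetric theorem \cite{Harper} and the local central limit theorem.

\begin{theorem*}[\textbf{Harper}]
Uniformly in $\beta\in[0,1]$, if $B\subset Q_n$ has density $\beta$, then $\NN(B)\setminus B$ has density at least $(J(\beta)-o(1))\sqrt{2/(\pi n)}$.
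\end{theorem*}

We also need a two-point inequality of the kind introduced by Bobkov \cite{Bobkov}. Recall that $J$ is concave, that $J(t)=J(1-t)$, and that $J''=-2\pi/J$.

\begin{lemma}\label{twopoint}
If $0\le h\le\min(t,1-t)$, then $J(t)-\frac12\big(J(t+h)+J(t-h)\big)\le2h$.
\end{lemma}

\begin{proof}
We may assume $t\le1/2$. The left side is convex in $h$ and vanishes at $h=0$, so we may assume $h=t$. The function $G(t)=2t-J(t)+J(2t)/2$ vanishes at $0$ and at $1/2$. Since $J(2t)\le2J(t)$, we have $G''(t)=2\pi\big(1/J(t)-2/J(2t)\big)\le0$. Hence $G\ge0$.
\end{proof}

\begin{proposition}\label{partition}
Let $(A,B,W)$ be a partition of $Q_n$, and let $A_0\subset A$ and $B_0\subset B$. Suppose that, as $n\to\infty$,
\[
|A|=(\alpha+o(1))2^n,\qquad 2^n-|A_0|-|B_0|=O(2^n/\sqrt n),\qquad e(A,B)=o(\sqrt n\,2^n).
\]
Then $\sqrt{\pi n/2}\,|W|+2e(A_0,B_0)\ge(J(\alpha)-o(1))2^n$.
\end{proposition}

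\begin{proof}
We may assume that $e(A_0,B_0)\le2^n$.

\emph{Step 1: compression.} Let $g$ take the values $0,1,2,3,4$ on $A_0$, $A\setminus A_0$, $W$, $B\setminus B_0$, $B_0$ respectively. Let $\tau$ either flip a coordinate $i$ or exchange two coordinates $i<j$. In every pair $\{x,\tau x\}$ with $x\ne\tau x$, move the larger value of $g$ to the point whose $i$th coordinate is $1$. This preserves the sizes of the level sets of $g$.

For $u<v$, it also does not increase $e(\{g\le u\},\{g\ge v\})$. Indeed, an edge preserved by $\tau$ keeps its pair of values. The other edges come in pairs $xy$ and $(\tau x)(\tau y)$ with $x,y$ weakly on the same side of the reflection, and for these the claim is the rearrangement inequality for two terms.

Each operation that changes $g$ increases $\sum_xg(x)\sum_i(n+1-i)x_i$. We may therefore assume that $g$ is nondecreasing in each coordinate, and that $g(x+e_i)\ge g(x+e_j)$ whenever $i<j$ and $x_i=x_j=0$.

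\emph{Step 2: the late coordinates.} Choose an integer $s=o(n)$ with $s\ge\sqrt n$ and $e(A,B)/s=o(2^n/\sqrt n)$. Let $A_1$ be the set of $x\in A$ with a neighbor in $B$ in some direction $j>s$. By Step 1, such an $x$ has $x_j=0$, and $x+e_i\in B$ for every $i\le s$ with $x_i=0$. All but $2^ne^{-s/8}$ vertices have at least $s/4$ zeros among their first $s$ coordinates. Thus
\[
|A_1|\le4e(A,B)/s+2^ne^{-s/8}=o(2^n/\sqrt n).
\]

Reveal the coordinates of a uniformly random vertex in order, and let $\beta_i$ be the density of $B$ in the subcube determined by the first $i$ of them. Inside the subcube at time $s$, the outer boundary of $B$ is contained in $W\cup A_1$. Harper's theorem therefore gives
\begin{equation}\label{late}
\sqrt{\pi n/2}\;|W|/2^n\ge\E J(\beta_s)-o(1).
\end{equation}

\emph{Step 3: the early coordinates.} Let $y_i$ be the density of the complement of $A_0\cup B_0$ in the subcube at time $i$. Then $\beta_i$ and $y_i$ are martingales, with $\beta_0=1-\alpha+o(1)$ and $y_0=O(n^{-1/2})$. Let $c_i$ be the number of $A_0$--$B_0$ edges in direction $i$ in the subcube at time $i-1$, divided by the number of vertices of that subcube. Then $\E\sum_ic_i=e(A_0,B_0)/2^n$.

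An edge with exactly one endpoint in $B$ either joins $A_0$ to $B_0$ or has an endpoint outside $A_0\cup B_0$. Hence $\beta_i=\beta_{i-1}\pm h_i$, with a fair sign, where $0\le h_i\le c_i+y_{i-1}$.

Fix $\varepsilon\in(0,1/2)$, and let $J_\varepsilon(t)=J(\varepsilon+(1-2\varepsilon)t)$. This function has bounded second derivative. Together with Lemma~\ref{twopoint}, this shows that the conditional expected decrease of $J_\varepsilon(\beta)$ at step $i$ is at most $\min\{2h_i,O_\varepsilon(h_i^2)\}$. Suppose that $y_{i-1}\le y_0/\varepsilon$. If $c_i\ge y_0/\varepsilon^2$, then $h_i\le(1+\varepsilon)c_i$. Otherwise $h_i\le2y_0/\varepsilon^2$. In both cases the expected decrease is at most $2(1+\varepsilon)c_i+O_\varepsilon(1/n)$.

Stop the process if $y_i$ exceeds $y_0/\varepsilon$. By Doob's inequality this has probability at most $\varepsilon$. Summing over $i\le s$ and using $0\le J_\varepsilon\le1$, we get
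\[
J_\varepsilon(\beta_0)\le\E J_\varepsilon(\beta_s)+\varepsilon+2(1+\varepsilon)e(A_0,B_0)/2^n+O_\varepsilon(s/n).
\]
Since $s=o(n)$, and $J_\varepsilon\to J$ uniformly as $\varepsilon\to0$, this and \eqref{late} prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isothm}]
We may assume that $b(U)\le N/\sqrt d$. Choose a direction $j$ containing at most $e(U)/d$ of the edges inside $U$. Identify $Q_n$, where $n=d-1$, with the set of edges of $Q_d$ in direction $j$. Let $A$ consist of those edges of which only the even endpoint is in $U$, let $B$ consist of those of which only the odd endpoint is in $U$, and let $W$ be the rest. Obtain $A_0$ and $B_0$ by discarding the edges whose endpoint in $U$ belongs to $X$.

By \eqref{defect} we have $|W|\le b(U)$. Also $|A|=(\alpha+o(1))2^n$. If an element of $A$ is adjacent in $Q_n$ to an element of $B$, then their endpoints in $U$ are adjacent in $Q_d$. Hence $e(A,B)\le e(U)$ and $e(A_0,B_0)\le e(U\setminus X)$. Now apply Proposition~\ref{partition} and multiply by $2$.
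\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{proofupper}

Since $J\le1$, we may assume that $\mu(\BB_a)\ge e^{-R}$. Restrict $\BB_a$ to the most likely value of the pair $(|\sigma\cap\Ve|,|\sigma\cap\Vo|)$, which loses a factor of at most $N^2$, and then apply Lemma~\ref{pin}. We obtain an event $\BB\subset\BB_a$ on which both counts are constant, with
\[
D:=-\log\mu(\BB)\le-\log\mu(\BB_a)+o(R)\le2R.
\]
We must show that $D\ge(J(a)-o(1))R$. Throughout this section $\sigma$ has law $\mu(\,\cdot\mid\BB)$. Set
\[
\rho=\E1_\sigma,\qquad H=\{x:\rho(x)\ge p/2\},\qquad \omega=pd,\qquad \delta=\omega^{-1/4}.
\]
Then $\omega\to\infty$, $\delta\to0$ and $\delta\ge d^{-1/4}$. The set $H$ is deterministic.

\subsection{Exposing the configuration}
We expose part of $\sigma$ in two stages. At each step we take the first eligible vertex in some fixed order.

\emph{Stage 1.} As long as some unexamined $x\in V\setminus H$ has conditional probability at most $\delta/d$ of being occupied, given the answers so far, examine whether $x\in\sigma$. Let $T$ be the set of occupied vertices found, and let $Y$ be the set of vertices of $V\setminus H$ left unexamined.

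The set $T$ determines the whole run. Given $T$, each vertex of $Y$ is occupied with probability greater than $\delta/d$. Consequently
\begin{equation}\label{Y}
Y\cap\NN(T)=\varnothing,\qquad \E|Y|\le(d/\delta)\,\E|\sigma\cap Y|.
\end{equation}
By generating the answers from independent uniform variables, we can couple $T$ inside a random set which contains each vertex independently with probability $\delta/d$. In particular,
\begin{equation}\label{sparse}
\PP(x\in T)\le\delta/d,\qquad \PP(x\in\NN(T))\le\delta.
\end{equation}
Call a vertex \emph{crowded} if at least $3\delta d$ elements of $T$ are at distance $2$ from it. By Chernoff's bound, the expected number of crowded vertices is at most $N2^{-3\delta d}=o(r)$. A vertex outside $T$ which is not crowded has at most $6\delta d$ neighbors in $\NN(T)$.

\emph{Stage 2.} This is a version of the algorithm of Kleitman and Winston \cite{KW}. Start with $S=\varnothing$ and $\CC=Y\cup(H\setminus\NN(T))$, a set which contains $\sigma\setminus T$. To \emph{process} $x\in\CC$, remove it from $\CC$; if $x\in\sigma$, also add it to $S$ and remove its neighbors from $\CC$.
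\begin{enumerate}
\item[(a)] As long as some $x\in\CC\setminus H$ has at least $\delta d$ neighbors in $\CC\cap H$, process it. Call the resulting set $\CC_1$.
\item[(b)] Then, as long as some $x\in\CC$ has at least $\delta d$ neighbors in $\CC$, process it.
\end{enumerate}

From now on $S$ and $\CC$ denote the final sets. The pair $(T,S)$ determines the whole run, $\CC$ induces a graph of maximum degree less than $\delta d$, and $\sigma$ is the disjoint union of $T$, $S$ and $\sigma\cap\CC$. Define
\[
U=\CC\cup(H\cap\NN(T)),\qquad \Gamma=\ell\,\E|\CC|-F(\sigma\cap\CC\mid T,S).
\]
The union defining $U$ is disjoint. By subadditivity of entropy,
\[
\Gamma\ge\E\sum_{x\in\CC}\KL\big(\PP(x\in\sigma\mid T,S)\,\big\|\,p\big)\ge0.
\]
So by Lemma~\ref{kl}, every set $A\subset\CC$ determined by $(T,S)$ satisfies
\begin{equation}\label{density}
\big|\E|\sigma\cap A|-p\,\E|A|\big|\le tp\,\E|A|+K_t\,p\Gamma/\ell\qquad(0<t<1).
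\end{equation}

We will measure all errors against the quantity
\[
m=r+b(H)+\E|H\setminus U|+\Gamma/\ell,
\]
and show afterwards that $m=O(r)$.

\begin{lemma}\label{finger}
We have $\E|\CC\setminus H|=O(m)$, $\E|S|=o(pm)$, and $F(S\mid T)\le o(\ell m)$.
\end{lemma}

\begin{proof}
A vertex of $\CC_1\setminus H$ which is not crowded has fewer than $\delta d$ neighbors in $\CC_1\cap H$, and at most $6\delta d$ in $\NN(T)$. So at least $d/2$ of its neighbors lie in $V\setminus H$ or in $H\setminus U$. Counting edges, there are at most $4b(H)+2|H\setminus U|$ such vertices. Hence $\E|\CC_1\setminus H|=O(m)$, which gives the first claim.

Each element of $S$ removes from $\CC$ at least $\delta d$ vertices of $(H\setminus U)\cup(\CC_1\setminus H)$. Thus $\E|S|=O(m/(\delta d))$. This is $o(pm)$ because $\delta\omega\to\infty$.

It now follows from \eqref{density} that $\E|\sigma\cap Y|\le\E|S|+\E|\sigma\cap(\CC\setminus H)|=O(pm)$. Every processed vertex lies in $Y\cup(H\setminus U)$, so by \eqref{Y} the expected number of processed vertices is $O(\omega m/\delta)$. Apply the chain rule to the successive answers in Stage 2, and bound each term by \eqref{onesite} with $\theta=\delta^2\ell d$. Since $\lambda e^{-\theta}=pe^{\ell-\theta}\le pe^{-\sqrt\omega/2}$, we obtain
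\[
F(S\mid T)\le\theta\,\E|S|+pe^{-\sqrt\omega/2}\,O(\omega m/\delta)=O(\delta\ell m)+o(pm).\qedhere
\]
\end{proof}

\subsection{Comparison with a single phase}
The next lemma cancels the free energy of $T$. It uses the parity-changing shift of Dobrushin \cite{Dob}.

\begin{lemma}\label{compare}
$D\ge\ell\,\E(N/2-|U|)+\Gamma-o(\ell m)$.
\end{lemma}

\begin{proof}
By the chain rule and Lemma~\ref{finger},
\begin{equation}\label{above}
\log Z-D=F(\sigma)\le F(T)+\ell\,\E|\CC|-\Gamma+o(\ell m).
\end{equation}

Choose a direction $j$ containing at most $b(H)$ of the edges inside $V\setminus H$. Obtain $T^*\subset\Vo$ from $T$ by adding $e_j$ to each of its even elements. Since $T$ is independent, $|T^*|=|T|$. Since $T\cap H=\varnothing$, an element of $T^*$ determines its preimage, unless its edge in direction $j$ lies inside $V\setminus H$. By \eqref{sparse},
\[
\Ent(T\mid T^*)\le(2\delta/d)\,b(H)\log2=o(\ell m),
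\]
and so $F(T^*)\ge F(T)-o(\ell m)$.

The set $\NN(T^*)$ is obtained from $\NN(T)$ by adding $e_j$ to each odd element, so $|\NN(T^*)|\le|\NN(T)|$. Using \eqref{sparse} again,
\[
\E|\NN(T)\setminus H|\le(2\delta/d)\,e(V\setminus H)\le2\delta\,b(H)=o(m).
\]

Now add to $T^*$ each vertex of $\Ve\setminus\NN(T^*)$ independently with probability $p$. This gives a random independent set, so \eqref{gibbs} implies
\begin{align*}
\log Z&\ge F(T^*)+\ell\big(N/2-\E|\NN(T^*)|\big)\\
&\ge F(T)+\ell\big(N/2-\E|H\cap\NN(T)|\big)-o(\ell m).
\end{align*}
Combining this with \eqref{above} completes the proof.
\end{proof}

\subsection{The cost of the remaining edges}
Fix $\eta\in(0,1/10)$. From here on, implied constants may depend on $\eta$. Let $k=\max\{1,\lfloor\eta/p\rfloor\}$, and let
\[
\gamma=\begin{cases}(1-\eta)p^2&\text{if }k>1,\\ -\log(1-p^2)&\text{if }k=1.\end{cases}
\]
In both cases,
\begin{equation}\label{gamma}
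\gamma\ge(1-\eta)p^2,\qquad \gamma\ge p\ell/2,\qquad \eta\ell/4\le\gamma k\le\ell,\qquad k=o(d).
\end{equation}
For $k>1$ the second inequality holds because $p\le1/20$. For $k=1$ it follows by comparing the power series of $-\log(1-p^2)$ and $-p\log(1-p)$. The lower bound on $\gamma k$ then follows from $k\ge\eta/(2p)$.

\begin{lemma}\label{edges}
We have $\E e(U)=o(dm)$. Moreover, there is a random set $X$ with $\E|X|=O(m)$ and $\gamma\,\E e(U\setminus X)\le\Gamma+o(\ell m)$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal set of edges inside $H$ such that no vertex lies in more than $k$ of them. Let $X_0$ be the set of vertices lying in exactly $k$. Then $|X_0|\le2|M|/k$, and every edge inside $H\setminus X_0$ belongs to $M$. Let $M'$ be the set of edges of $M$ inside $\CC$.

Select each vertex of $\CC$ independently with probability $p$. The probability that no edge of $M'$ has both endpoints selected is at most $e^{-\gamma|M'|}$. For $k=1$ this holds by independence. For $k>1$, Janson's inequality \cite[Section 2.2]{JLR} bounds the probability by $\exp(-p^2|M'|+p^3P)$, where $P\le k|M'|$ is the number of unordered pairs of intersecting edges of $M'$; here we use $pk\le\eta$. Since $\sigma\cap\CC$ is independent, \eqref{gibbs} gives
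\[
\Gamma\ge\gamma\,\E|M'|.
\]

Every edge of $M\setminus M'$ has an endpoint in $\NN(T)$ or in $H\setminus U$. By \eqref{sparse},
\[
|M|\le\Gamma/\gamma+2\delta|M|+k\,\E|H\setminus U|.
\]
Hence $|M|=O(km)$ by \eqref{gamma}, and $|X_0|=O(m)$. Let $X=X_0\cup(\CC\setminus H)$, so that $\E|X|=O(m)$ by Lemma~\ref{finger}. An edge inside $U\setminus X$ belongs to $M$, and it either belongs to $M'$ or meets $\NN(T)$. Thus
\[
\gamma\,\E e(U\setminus X)\le\Gamma+2\delta\gamma|M|=\Gamma+o(\ell m).
\]

It remains to count the edges inside $U$. At most $|M|+\delta d|X|$ of them lie inside $\CC$. The expected number which lie inside $H$ and meet $\NN(T)$ is at most $2\delta e(H)\le2\delta d\,b(H)$. The others join $\CC\setminus H$ to $\NN(T)$, and they number at most $6\delta d|\CC\setminus H|$, plus $d$ for each crowded vertex. All three contributions have expectation $o(dm)$.
\end{proof}

Combining \eqref{defect} with Lemmas~\ref{compare} and~\ref{edges}, we get
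\begin{equation}\label{key}
\ell\,\E b(U)+\Gamma\le D+o(\ell m).
\end{equation}

\subsection{Controlling the errors}
We now use the property of $\BB$ provided by Lemma~\ref{pin}.

\begin{lemma}\label{close}
We have $m=O(r)$ and $\E|U\sd H|=O(r)$.
\end{lemma}

\begin{proof}
Let $U'$ be the approximation of $U$ given by Lemma~\ref{round}, and let $\psi=1_{U'}-1_H$. Apply Lemma~\ref{pin} with $\xi=U'$. By Cauchy--Schwarz and \eqref{r},
\[
\big|\E\langle\psi,1_\sigma-\rho\rangle\big|\le N\big(d^{10}(d+2)e^{-d/8}\big)^{1/2}=o(pr).
\]
The definition of $H$ therefore gives
\begin{equation}\label{testup}
\E\langle\psi,1_\sigma\rangle\le\frac p2\,\E\big(|U'\setminus H|-|H\setminus U'|\big)+o(pr).
\end{equation}

For a lower bound, note that $\psi\ge0$ on $T$. Also, since $\CC\subset U$ and $\CC\setminus H=U\setminus H$,
\[
\sum_{x\in\CC}\psi(x)\ge|U'\setminus H|-|U\sd U'|.
\]
Apply \eqref{density} with $t=1/4$ to the sets $\CC\cap\{\psi=1\}$ and $\CC\cap\{\psi=-1\}$. This yields
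\[
\E\langle\psi,1_\sigma\rangle\ge p\,\E|U'\setminus H|-p\,\E|U\sd U'|-\frac p4\,\E|U'\sd H|-O(p\Gamma/\ell)-\E|S|.
\]
Comparing with \eqref{testup} and using Lemma~\ref{finger}, we find that
\[
\tfrac14\,\E|U'\sd H|\le\E|U\sd U'|+O(\Gamma/\ell)+o(m).
\]

Since $D\le2R$, \eqref{key} gives $\E b(U)+\Gamma/\ell\le2r+o(m)$. By Lemma~\ref{round}, it follows that $\E|U\sd H|\le O(r)+o(m)$. Finally, $b(H)\le\E b(U)+\E|U\sd H|$. So every term in the definition of $m$ is at most $O(r)+o(m)$, which forces $m=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\alpha=2|H\cap\Ve|/N$. By passing to a subsequence we may assume that $\alpha$ converges. By Lemma~\ref{close} and \eqref{sparse}, we have $|H|=N/2+o(N)$, $\E|\CC\sd H|=o(N)$ and $\Gamma/\ell=o(N)$. Also $\E|T|+\E|S|=o(pN)$. The two parity counts are constant on $\BB$, so \eqref{density}, with $t$ arbitrarily small, gives
\[
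|\sigma\cap\Ve|=(\alpha+o(1))\,pN/2,\qquad |\sigma\cap\Vo|=(1-\alpha+o(1))\,pN/2.
\]
Since $\BB\subset\BB_a$, we get $\min(\alpha,1-\alpha)\ge a-o(1)$. Hence $J(\alpha)\ge J(a)-o(1)$.

By \eqref{key} and Lemmas~\ref{edges} and~\ref{close},
\[
D\ge\E\big[\ell\,b(U)+\gamma\,e(U\setminus X)\big]-o(R).
\]
We have $\ell\ge\sqrt{2\pi d}\,R/N$ by definition. We also have $\gamma\ge(1-\eta-o(1))\,4R/N$. This follows from the first inequality in \eqref{gamma} when $\lambda\le d^{-1/5}$, and from the second when $\lambda>d^{-1/5}$. Therefore
\[
D\ge(1-\eta-o(1))\,\frac RN\,\E\Big[\sqrt{2\pi d}\;b(U)+4e(U\setminus X)\Big]-o(R).
\]

By Markov's inequality, \eqref{r} and the same two lemmas, with probability at least $1-\eta-o(1)$ we have $|X|=O(N/\sqrt d)$, $e(U)=o(\sqrt d\,N)$ and $|U\sd H|=o(N)$. On this event, Theorem~\ref{isothm} bounds the expression in square brackets from below by $(J(\alpha)-o(1))N$. Off this event the expression is nonnegative. Thus $D\ge((1-\eta)^2J(a)-o(1))R$, and $\eta$ was arbitrary.
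\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

The upper bound on the probability is Theorem~\ref{upper} with $a=1/2$. For the lower bound we use the two scenarios of \cite{HP}, implemented so that no estimate of $Z$ is needed.

Call a vertex \emph{free} if it has no occupied neighbor. The following calculation is of a type familiar from \cite{DJPR}. Fix a vertex $x$, and condition $\mu$ on the configuration in the parity class of $x$. This determines the number $k$ of free neighbors of $x$, and then $x$ is free with probability $e^{-\ell k}$. Since $ke^{-\ell k}\le1/\ell$, symmetry gives, for every edge $xy$,
\begin{equation}\label{free}
\mu(x\text{ and }y\text{ are free})\le1/(\ell d)=o(1).
\end{equation}
In particular, $\mu(x\in\sigma)=p\,\mu(x\text{ is free})\le(1+o(1))\,p/2$.

\begin{lemma}\label{sphere}
$\mu(\sigma\text{ is balanced})\ge\exp\big(-(1+o(1))\,\ell N/\sqrt{2\pi d}\big)$.
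\end{lemma}

\begin{proof}
Let $n$ be the even element of $\{d-2,d-1\}$. Let $V_-$, $L$ and $V_+$ be the sets on which $x_1+\dots+x_n$ is less than, equal to and greater than $n/2$. Then $|L|=(2+o(1))N/\sqrt{2\pi d}$.

Given $\sigma\cap L=\varnothing$, the configurations on $V_-$ and $V_+$ are independent. Flipping the coordinates $1,\dots,n$ and $d$ exchanges $V_-$ with $V_+$ and reverses parity. So the imbalance is a difference of two independent, identically distributed variables, each taking at most $N+1$ values. It vanishes with probability at least $1/(N+1)$.

It remains to estimate $\mu(\sigma\cap L=\varnothing)$. Split $L$ into $|L|/2$ edges in direction $d$. Call such an edge \emph{open} if neither endpoint has an occupied neighbor outside $L$. Given $\sigma\setminus L$, the partition function on $L$ is at most a product of factors $1+2\lambda=(1+\lambda)(1+p)$ for the open edges and $1+\lambda$ for the others.

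The components of $L$ have at most four vertices, so each is empty with conditional probability at least $(1+\lambda)^{-4}$. By \eqref{free}, an edge is therefore open with probability at most $(1+\lambda)^4/(\ell d)$. Jensen's inequality now gives
\[
-\log\mu(\sigma\cap L=\varnothing)\le\frac{|L|}2\Big(\ell+p\min\Big\{1,\frac{(1+\lambda)^4}{\ell d}\Big\}\Big).
\]
The second term in the parentheses is $o(\ell)$. Indeed, the minimum is $o(1)$ when $\lambda\le d^{1/5}$, and $\ell\to\infty$ otherwise.
\end{proof}

If $\lambda>d^{-1/5}$, the second term in the definition of $R$ is the smaller one. So the next lemma completes the proof of Theorem~\ref{main}.

\begin{lemma}
If $\lambda\le d^{-1/5}$, then $\mu(\sigma\text{ is balanced})\ge\exp\big(-(1+o(1))\lambda^2N/4\big)$.
\end{lemma}

\begin{proof}
Let $Z'$ be the partition function of $Q_{d-1}$, so that $Z\le Z'^2$. By \eqref{free} in dimension $d-1$, the mean size of a hard-core configuration on $Q_{d-1}$ is at most $(1+o(1))pN/4$. By Markov's inequality, the size is at most $1+1/d$ times its mean with probability at least $1/(d+1)$. Hence there is a family $\mathcal G$ of independent sets of $Q_{d-1}$, of total weight at least $Z'N^{-3}$, whose members all have the same two parity counts and a common size $s\le(1+o(1))pN/4$.

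For $\sigma_0,\sigma_1\in\mathcal G$, the set $(\sigma_0\times\{0\})\cup(\sigma_1\times\{1\})$ is balanced. Choose independent fair bits $\xi(x)$ for $x\in Q_{d-1}$, and delete $(x,\xi(x))$ for each $x\in\sigma_0\cap\sigma_1$. The result is an independent set $\tau$, whose imbalance is a sum of at most $N$ independent fair signs. The number $K$ of $x$ with $(x,1-\xi(x))\in\tau$ has mean $s$ and variance at most $N$. By Chebyshev's inequality we can fix $\xi$ so that, for at least half of the pairs, the imbalance is at most $2\sqrt N$ in absolute value and $K\le s+2\sqrt N$.

Given $\tau$, the deleted vertices are among $K$ known candidates. So the pairs which produce $\tau$ have total weight at most $\lambda^{|\tau|}(1+\lambda)^K$. It follows that the imbalance is at most $2\sqrt N$ in absolute value with $\mu$-probability at least $\frac12N^{-6}(1+\lambda)^{-s-2\sqrt N}$.

Any such set can be balanced by deleting at most $2\sqrt N$ more vertices. This does not decrease its weight, since $\lambda\le1$, and each balanced set arises in at most $(N+1)^{2\sqrt N}$ ways. Thus $-\log\mu(\sigma\text{ is balanced})\le\ell s+O(d\sqrt N)\le(1+o(1))\lambda^2N/4$.
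\end{proof}

\section{Applications to specific models}\label{apps}

\subsection{Glauber dynamics}
Glauber dynamics resamples the state of one uniformly chosen vertex at each step. Galvin and Tetali \cite{GTslow} used the bottleneck formed by the balanced sets to prove that it mixes slowly on $Q_d$. Theorem~\ref{main} gives the exact exponential size of this bottleneck.

The chain can leave the set $\Omega_+$ of configurations with positive imbalance only by entering a balanced one. By symmetry, $\mu(\Omega_+)=(1-\mu(\sigma\text{ is balanced}))/2$. The conductance bound \cite[Section 7.2]{LP} therefore shows that, whenever $\lambda d\to\infty$,
\[
t_{\mathrm{mix}}\ge\frac{\mu(\Omega_+)}{4\mu(\sigma\text{ is balanced})}=\exp\big((1+o(1))R\big).
\]

\subsection{Proper colorings}
Bottlenecks for proper colorings of $Q_d$ were studied by Galvin \cite{Galvin3} and by Jenssen and Keevash \cite{JK}. For an even number of colors, Theorem~\ref{isothm} gives a sharp rate here too.

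\begin{theorem}
Fix an even $q\ge4$, and let $\kappa=\log\frac q{q-2}$. The proportion of proper $q$-colorings of $Q_d$ in which the first color class is balanced is
\[
\exp\big(-(2+o(1))\,\kappa N/\sqrt{2\pi d}\big).
\]
\end{theorem}

\begin{proof}
By \cite{GThom}, the number of proper $q$-colorings of $Q_d$ is at most the $(N/2d)$th power of the number for $K_{d,d}$. It is therefore $(q/2)^Ne^{O(N/d)}$.

For the lower bound, take $V_-,L,V_+$ as in Lemma~\ref{sphere}. Split the colors into two halves, separating colors $1$ and $2$. On $V_-$, use one half on $\Ve$ and the other on $\Vo$. Do the same on $V_+$ with colors $1$ and $2$ exchanged, and on $L$ with both of them omitted. This gives $(q/2)^Ne^{-\kappa|L|}$ proper colorings. As in Lemma~\ref{sphere}, color $1$ is balanced in at least a fraction $1/(N+1)$ of them.

For the upper bound, apply part (b) of Stage 2 to each color class, starting from $\CC=V$ and with threshold $d^{2/3}$ in place of $\delta d$. This places color class $c$ inside a set $U_c=\CC\cup S$ of maximum degree less than $d^{2/3}$. Since $|S|\le Nd^{-2/3}$, there are only $e^{o(N/\sqrt d)}$ possible systems $(U_c)$. Fix a system. Let $P$ be the number of proper colorings compatible with it in which color $1$ is balanced. We may assume that $P\ge(q/2)^Ne^{-\kappa N/\sqrt d}$.

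Let $s(x)\ge1$ be the number of $c$ with $x\in U_c$, and let $X_c$ be the vertex set of a maximal matching in $U_c$. Then $e(U_c\setminus X_c)=0$ and $e(U_c)\le d^{2/3}|X_c|$. If each vertex independently picks one of its $s(x)$ colors uniformly, the result is proper with probability at most $(1-q^{-2})^{\max_c|X_c|/2}$.

For positive integers $s$, concavity gives $\log s\le\log(q/2)+\kappa(s-q/2)$, with equality only for $s\in\{q/2-1,q/2\}$. Let $n_0$ be the number of vertices with any other value of $s(x)$. Summing over $x$ and using \eqref{defect}, we find a constant $c_q>0$ such that
\[
\log P\le N\log(q/2)-\kappa\sum_cb(U_c)-c_q\big(n_0+\max_c|X_c|\big).
\]
So $b(U_c)$, $|X_c|$ and $n_0$ are all $O(N/\sqrt d)$. With $\alpha_c=2|U_c\cap\Ve|/N$, Theorem~\ref{isothm} gives $b(U_c)\ge(J(\alpha_c)-o(1))N/\sqrt{2\pi d}$.

The average of $s(x)$ is $q/2+o(1)$ and $n_0=o(N)$, so $s(x)=q/2$ for all but $o(N)$ vertices. This has two consequences. First, $\sum_c\alpha_c=q/2+o(1)$. Second, under the independent choice above, the imbalance of color $1$ has mean $(2\alpha_1-1)N/q+o(N)$. Hoeffding's inequality and our assumption on $P$ then force $\alpha_1=1/2+o(1)$.

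The $1$-periodic extension of $J$ is subadditive, by concavity and symmetry. Since $\sum_{c\ge2}\alpha_c\equiv1/2+o(1)\pmod1$, we conclude that $\sum_cJ(\alpha_c)\ge2-o(1)$, which gives the required bound on $P$.
\end{proof}

\section{Further problems and research directions}\label{future}

\subsection{Fugacity of order $1/d$}
For $\lambda=c/d$ with $c$ fixed and large, Theorem~\ref{main} determines the rate up to a factor which tends to $1$ as $c\to\infty$. A mean-field computation suggests that for every $c>e$ the rate is $(1+o(1))(u-v)^2N/(4d^2)$, where $u>v$ solve $u=ce^{-v}$ and $v=ce^{-u}$. We have not proved this.

\subsection{The shape of the interface}
Our results concern the probability of balance, and not the structure of a typical balanced configuration. Below the corner at $\sqrt{8/(\pi d)}$, is each phase typically close to a half-cube? A positive answer would seem to need a stability version of Proposition~\ref{partition}.

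\subsection{Other spin systems}
In both of the models considered here, the optimal spherical interface is constant on layers, so its cost is the solution of a one-dimensional problem. It would be interesting to know whether this remains true for homomorphisms from $Q_d$ to an arbitrary fixed graph.

\begin{thebibliography}{99}

\bibitem{Barber} B. Barber, \emph{A note on balanced independent sets in the cube}, arXiv:1210.4029.

\bibitem{Bobkov} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25 (1997).

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, \emph{Independent sets, matchings, and occupancy fractions}, J. London Math. Soc. 96 (2017).

\bibitem{Dob} R. L. Dobrushin, \emph{The problem of uniqueness of a Gibbsian random field and the problem of phase transitions}, Funct. Anal. Appl. 2 (1968).

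\bibitem{DIRX} P. Durcik, P. Ivanisvili, J. Roos and X. Xie, \emph{Sharp isoperimetric inequalities on the Hamming cube II: The critical exponent}, arXiv:2602.20462.

\bibitem{Galvin3} D. Galvin, \emph{Sampling 3-colourings of regular bipartite graphs}, Electron. J. Probab. 12 (2007).

\bibitem{Galvin} D. Galvin, \emph{A threshold phenomenon for random independent sets in the discrete hypercube}, Combin. Probab. Comput. 20 (2011).

\bibitem{GThom} D. Galvin and P. Tetali, \emph{On weighted graph homomorphisms}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 63 (2004).

\bibitem{GTslow} D. Galvin and P. Tetali, \emph{Slow mixing of Glauber dynamics for the hard-core model on regular bipartite graphs}, Random Structures Algorithms 28 (2006).

\bibitem{HP} D. Hadas and R. Peled, \emph{On the critical fugacity of the hard-core model on regular bipartite graphs}, arXiv:2603.27144.

\bibitem{Harper} L. H. Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory 1 (1966).

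\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JK} M. Jenssen and P. Keevash, \emph{Homomorphisms from the torus}, Adv. Math. 430 (2023).

\bibitem{JMP} M. Jenssen, A. Malekshahian and J. Park, \emph{A refined graph container lemma and applications to the hard-core model on bipartite expanders}, arXiv:2411.03393.

\bibitem{Kahn} J. Kahn, \emph{An entropy approach to the hard-core model on bipartite graphs}, Combin. Probab. Comput. 10 (2001).

\bibitem{KP} J. Kahn and J. Park, \emph{An isoperimetric inequality for the Hamming cube and some consequences}, arXiv:1909.04274.

\bibitem{Keevash} P. Keevash, \emph{The critical activity of the lattice hard-core model}, arXiv:2612.37337.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982).

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., Amer. Math. Soc., 2017.

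\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).

\bibitem{Park} J. Park, \emph{Note on the number of balanced independent sets in the Hamming cube}, arXiv:2103.11198.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012.

\end{thebibliography}

\end{document}
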